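\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, mathrsfs}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr D}
\newcommand{\R}{\mathbb R}
\newcommand{\bM}{\mathbb M}
\newcommand{\bA}{\mathbb A}
\newcommand{\Hd}{H_{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\norm}[2]{\left\|{#1}\right\|_{#2}}
\newcommand{\inpro}[2]{\left\langle#1,#2\right\rangle}

\begin{document}

\title[Instantaneous separation for the mean-field LLB equation]{Instantaneous separation for the mean-field Landau--Lifshitz--Bloch equation: A short proof and a linear rate}
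\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Soenjaya's theorem on global existence and instantaneous separation from saturation for the full mean-field Landau--Lifshitz--Bloch equation. The setting is the original one: a three-dimensional sample with exchange, anisotropy, and stray field, and arbitrary $H^1$ data with $|m_0|\leq1$. Smoothing the molecular field by a Neumann resolvent turns the problem into an ordinary differential equation for continuous magnetisations. One energy estimate and one computation at a maximum point of the modulus then give $1-|m|^2\geq c\min\{t,1\}$, and a single passage to the limit completes the construction. This pointwise bound implies both separation statements of the theorem, and its rate is optimal for saturated data.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a ferromagnet at elevated temperature, the magnetisation is an average of fluctuating unit spins, so its length varies between $0$ and $1$. Garanin~\cite{Gar97} derived the Landau--Lifshitz--Bloch (LLB) equation to describe its motion. Most of the mathematical literature, for instance~\cite{Le16, PenWan22}, treats a near-equilibrium reduction of this model. The unreduced equation was recently analysed by Soenjaya~\cite{Soe26}. For a sample occupying a smooth bounded domain $\D\subset\R^3$, it reads
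\begin{subequations}\label{equ:LLB}
\begin{align}
&\partial_t m=\gamma m\times H(m)+\bM(m)H(m)-2\theta m
&&\text{in }(0,\infty)\times\D,
\label{equ:LLB a}\\
&H(m)=\alpha\Delta m+\mathsf Bm+\Hd[m]
&&\text{in }(0,\infty)\times\D,
\\
&\operatorname{curl}\Hd[m]=0,\qquad \operatorname{div}\bigl(\Hd[m]+m\mathbf 1_\D\bigr)=0
&&\text{in }(0,\infty)\times\R^3,
\label{equ:LLB c}\\
&\partial_\nu m=0
&&\text{on }(0,\infty)\times\partial\D,
\\
&m(0)=m_0
&&\text{in }\D.
\end{align}
\end{subequations}
Here, $\gamma\in\R$ and $\alpha>0$ are material constants, $\theta>0$ is the temperature, and the symmetric matrix $\mathsf B$ collects the homogeneous exchange and the anisotropy. The mobility $\bM(m)$, defined in Section~\ref{sec:model}, has an eigenvalue comparable to $1-|m|^2$. The system therefore degenerates at saturation, $|m|=1$, where its free energy is also infinite.

The main existence theorem of~\cite{Soe26}, Theorem~3.2 there, states that every $m_0\in H^1(\D)$ with $|m_0|\leq1$ generates a global weak solution which stays away from saturation at positive times and obeys the energy identity. The asymptotic results of that paper, which we do not revisit, are built on this theorem. The obstacle to a direct maximum principle is the stray field $\Hd$, which is unbounded on $L^\infty$. To bound it pointwise one needs derivatives of $m$, and the second derivatives are controlled only with the degenerate weight $\bM(m)$.

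The proof in~\cite{Soe26}, the only one known to us, deals with this in several stages. The coefficients are extended outside the unit ball, a viscosity is added, and a Galerkin limit is taken. Once the ball is shown to be invariant, a family of entropy estimates bounds the inverse distance to saturation in every $L^p$, and these bounds give $W^{2,r}$-regularity for $r<2$. Morrey's embedding and a cone condition then produce a time at which the solution is separated pointwise. A weak comparison principle carries this separation forward, and finally the viscosity is removed.

We replace these stages by two observations. The first is that the two unknown bounds can be closed against each other. Let $\delta(t)=1-\norm{m(t)}{L^\infty}^2$, and let $D(t)$ be the weighted dissipation in the $H^1$-estimate, which is locally integrable in time. Formally, the maximum principle and the embedding $H^2\hookrightarrow L^\infty$ give
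\[
\delta'\geq 4\theta-C\delta\bigl(1+\norm{m}{H^2}\bigr),
\qquad\text{while}\qquad
\delta\norm{m}{H^2}^2\leq CD.
\]
Thus, the degeneracy costs a factor $\delta^{-1/2}$ in the bound for the field, but the field enters with a factor $\delta$. By Young's inequality,
\begin{equation}\label{equ:intro key}
\delta'+C(1+D)\,\delta\geq 2\theta,
\end{equation}
so $\delta$ grows at least linearly at first, even if $\delta(0)=0$.

The second observation makes this rigorous. We replace $H(m)$ by $H(R_\eps m)$, where $R_\eps$ is a resolvent of the Neumann Laplacian. The result is an ordinary differential equation in the open unit ball of $C(\overline\D;\R^3)$. Since $R_\eps$ is symmetric, the $H^1$-estimate survives. Since it contracts the supremum norm, so does the maximum principle, which becomes a computation at one point.

Several ingredients come from earlier work. From~\cite{Soe26} we take the use of the non-singular form~\eqref{equ:LLB a}, the inequalities for $\bM$, the weighted $H^1$-estimate, the study of $|m|^2$ with the supremum of the stray field as a forcing term, and the closing arguments for time continuity and the energy identity. Everything we need of these is proved below. The resolvent regularisation is Yosida's; see~\cite[Chapter~7]{Bre11}. Smoothing an equation into an ordinary differential equation is standard~\cite[Chapter~3]{MajBer02}, and was used for the reduced LLB equation in~\cite{PenWan22}. Our scheme is close in spirit to the lattice approximation of~\cite{SulSulBar86}, which also respects the pointwise constraint. Differentiating a maximum in time is Hamilton's trick~\cite{Ham86}; see also~\cite{ConEsc98}. A maximum principle was used to prove separation for another singular mean-field potential by Wilkinson~\cite{Wil12}. Our contribution is the inequality~\eqref{equ:intro key}, together with the choice of an approximation for which it can be proved directly.

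In summary, we obtain the following:
\begin{enumerate}
\item A proof of all assertions of~\cite[Theorem~3.2]{Soe26}, under the same hypotheses; see Theorem~\ref{thm:main}.
\item The stronger pointwise bound $1-|m|^2\geq c_0\min\{t,1\}$, whose rate is optimal; see~\eqref{equ:linear separation} and Remark~\ref{rem:sharp}.
\end{enumerate}

\section{The mean-field LLB model}\label{sec:model}

This section fixes the notation and lists the linear facts that we quote. Function spaces consist of $\R^3$-valued functions on $\D$ unless indicated otherwise, and $\inpro{\cdot}{\cdot}$ is the inner product of $L^2$. We write $H^2_n:=\{v\in H^2:\partial_\nu v=0\text{ on }\partial\D\}$, and $X:=C(\overline\D;\R^3)$ with the norm $\norm{v}{L^\infty}=\max_{\overline\D}|v|$.

\subsection{The mobility and the thermodynamic field}

Let $\mathcal L(\xi):=\coth\xi-1/\xi$ be the Langevin function. For $0\leq s<1$ and $v\in\R^3$ with $|v|<1$, put
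\[
q(s):=\frac{s}{\mathcal L^{-1}(s)},
\qquad
\Phi(s):=\int_0^s\mathcal L^{-1}(\sigma)\,\mathrm d\sigma,
\qquad
G(v):=\frac{v}{q(|v|)}=\nabla_v\Phi(|v|),
\]
and
\begin{equation}\label{equ:mobility}
\bM(v):=\bigl(1-q(|v|)\bigr)\left(I-\frac{v\otimes v}{|v|^2}\right)+2q(|v|)\frac{v\otimes v}{|v|^2},
\qquad
\bA(v)z:=\bM(v)z+\gamma v\times z,
\end{equation}
with $q(0):=\frac13$ and $\bM(0):=\frac23I$. The elementary properties of these functions are proved in Appendix~\ref{sec:appendix}. Directly from the definitions,
\begin{equation}\label{equ:radial}
v\cdot\bA(v)z=2q(|v|)\,v\cdot z,
\qquad
z\cdot\bA(v)z=z\cdot\bM(v)z,
\qquad
\bA(v)G(v)=2v.
\end{equation}
Where $|m|<1$, equation~\eqref{equ:LLB a} can thus be written in either of the forms
\begin{equation}\label{equ:two forms}
\partial_tm=\bA(m)H(m)-2\theta m=\bA(m)h(m),
\qquad
h(m):=H(m)-\theta G(m).
\end{equation}

\subsection{The molecular field}

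We split the field into its principal and lower-order parts,
\[
H(v)=-\alpha Nv+Kv,
\qquad
Nv:=v-\Delta v,
\qquad
Kv:=\alpha v+\mathsf Bv+\Hd[v].
\]
The operator $N$ with domain $H^2_n$ is positive and self-adjoint on $L^2$. By Green's formula and elliptic regularity~\cite[Theorem~9.26]{Bre11},
\begin{equation}\label{equ:N}
\inpro{Nv}{w}=\inpro{v}{w}_{H^1},
\qquad
\norm{v}{H^2}\leq C\norm{Nv}{L^2}
\qquad\text{for }v\in H^2_n,\ w\in H^1.
\end{equation}
Equation~\eqref{equ:LLB c} says that $-\Hd[v]$ is the orthogonal projection of $v\mathbf 1_\D$ onto the curl-free fields in $L^2(\R^3)$. Hence, $K$ is bounded and symmetric on $L^2$, and $\inpro{\Hd[v]}{v}=-\norm{\Hd[v]}{L^2(\R^3)}^2$. We also use the standard linear estimate $\norm{\Hd[v]}{H^2(\D)}\leq C\norm{v}{H^2(\D)}$ for $v\in H^2$; see~\cite[Lemma~2.3]{CarFab01}. Since $H^2\hookrightarrow X$, it implies
\begin{equation}\label{equ:K}
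Kv\in X,
\qquad
\norm{Kv}{L^\infty}\leq C\norm{Nv}{L^2}
\qquad\text{for }v\in H^2_n.
\end{equation}

\subsection{The free energy}

The energy of the model is
\begin{align}
\mathcal E_\theta(v)
&:=\frac\alpha2\norm{\nabla v}{L^2}^2-\frac12\inpro{\mathsf Bv}{v}+\frac12\norm{\Hd[v]}{L^2(\R^3)}^2+\theta\int_\D\Phi(|v|)\dx
\nonumber\\
&\phantom{:}=\frac\alpha2\norm{v}{H^1}^2-\frac12\inpro{Kv}{v}+\theta\int_\D\Phi(|v|)\dx.
\label{equ:energy}
\end{align}
To differentiate its first term, we use the Lions--Magenes lemma~\cite[Chapter~III, Lemma~1.2]{Tem77} with pivot space $H^1$. It states that any $v\in H^1(a,b;L^2)\cap L^2(a,b;H^2_n)$ belongs to $C([a,b];H^1)$, and that $\norm{v}{H^1}^2$ is absolutely continuous with
\begin{equation}\label{equ:chain rule}
\frac{\mathrm d}{\mathrm dt}\norm{v}{H^1}^2=2\inpro{\partial_tv}{Nv}.
\end{equation}

\section{Global existence and separation at a linear rate}\label{sec:existence}

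We now state the theorem, construct approximate solutions, prove two estimates for them, and pass to the limit. Unless stated otherwise, the constants $C$ and $c_0$ depend only on $\D$, $\alpha$, $\gamma$, $\theta$, $\mathsf B$, and $\norm{m_0}{H^1}$. In particular, they depend neither on time nor on the approximation parameter.

\subsection{Weak solutions and statement of the theorem}

We work with the solution concept of~\cite[Definition~3.1]{Soe26}.

\begin{definition}\label{def:weak}
A map $m\colon[0,\infty)\times\D\to\R^3$ is a \emph{global weak solution} of~\eqref{equ:LLB} if, whenever $0<\tau<T$,
\begin{enumerate}[(i)]
\item $m\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$, with $|m|\leq1$ a.e. and $m(0)=m_0$;
\item $m\in L^2(\tau,T;H^2)$ and $h(m)\in L^2(\tau,T;L^2)$;
\item at almost every time in $(\tau,T)$, and for all $\varphi\in L^2$ and $\psi\in H^1$,
\begin{align}
\inpro{\partial_tm}{\varphi}&=\gamma\inpro{m\times h(m)}{\varphi}+\inpro{\bM(m)h(m)}{\varphi},
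\label{equ:weak evolution}\\
\inpro{h(m)}{\psi}&=-\alpha\inpro{\nabla m}{\nabla\psi}+\inpro{\mathsf Bm+\Hd[m]-\theta G(m)}{\psi}.
\label{equ:weak field}
\end{align}
\end{enumerate}
\end{definition}

The existence statement and properties (i)--(iv) below form~\cite[Theorem~3.2]{Soe26}. The estimate~\eqref{equ:linear separation} is additional.

\begin{theorem}\label{thm:main}
For every $m_0\in H^1$ with $|m_0|\leq1$ a.e., problem~\eqref{equ:LLB} has a global weak solution $m$ such that, for some $c_0\in(0,1)$,
\begin{equation}\label{equ:linear separation}
1-\norm{m(t)}{L^\infty}^2\geq c_0\min\{t,1\}
\qquad\text{for all }t\geq0.
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item for each $p\geq1$, there is a constant $C_p$ such that
\[
\int_\D\bigl(1-|m(t,x)|^2\bigr)^{-p}\dx\leq C_p\bigl(1+t^{-p}\bigr)
\qquad\text{for all }t>0;
\]
\item for each $\tau>0$, there is $\rho_\tau\in(0,1)$ with $\norm{m(t)}{L^\infty}\leq\rho_\tau$ for all $t\geq\tau$;
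\item $m\in C([0,T];H^1)$ for all $T>0$, so that $m(t)\to m_0$ in $H^1$ as $t\downarrow0$;
\item whenever $0<s<t$,
\begin{equation}\label{equ:energy identity}
\mathcal E_\theta(m(t))+\int_s^t\int_\D h(m)\cdot\bM(m)h(m)\dx\dr=\mathcal E_\theta(m(s)),
\end{equation}
and if $Z:=\{x\in\D:|m_0(x)|=1\}$ has positive measure, then $\mathcal E_\theta(m(t))\to+\infty$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

\subsection{Resolvent approximation}

For $\eps>0$, let $R_\eps:=(I+\eps N)^{-1}$. This is a symmetric contraction on $L^2$, and it is bounded from $L^2$ to $H^2_n\hookrightarrow X$. We need the following further properties.

\begin{lemma}\label{lem:resolvent}
For $f\in L^\infty$ and $g\in H^1$,
\[
\norm{R_\eps f}{L^\infty}\leq\frac{\norm{f}{L^\infty}}{1+\eps},
\qquad
\norm{R_\eps g}{H^1}\leq\norm{g}{H^1},
\qquad
\norm{g-R_\eps g}{L^2}\leq\sqrt\eps\norm{g}{H^1}.
\]
\end{lemma}

\begin{proof}
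For a unit vector $e\in\R^3$, the scalar function $\phi:=e\cdot R_\eps f-(1+\eps)^{-1}\norm{f}{L^\infty}$ satisfies $(1+\eps)\phi-\eps\Delta\phi\leq0$ and $\partial_\nu\phi=0$. Testing with its positive part shows that $\phi\leq0$. As $e$ is arbitrary, the first bound follows. Next, let $w:=R_\eps g$. Testing $w+\eps Nw=g$ with $Nw$ gives
\[
\norm{w}{H^1}^2+\eps\norm{Nw}{L^2}^2=\inpro{g}{w}_{H^1}\leq\norm{g}{H^1}\norm{w}{H^1}.
\]
Since $g-w=\eps Nw$, this yields the other two bounds.
\end{proof}

Our approximate problem is
\begin{equation}\label{equ:ODE}
\partial_tu_\eps=\bA(u_\eps)H(m_\eps)-2\theta u_\eps,
\qquad
m_\eps:=R_\eps u_\eps,
\qquad
u_\eps(0)=R_\eps m_0.
\end{equation}
By the definition of the resolvent,
\begin{equation}\label{equ:Yosida}
Nm_\eps=\frac{u_\eps-m_\eps}{\eps}.
\end{equation}
Together with~\eqref{equ:K}, this identity shows that $u\mapsto H(R_\eps u)$ is a bounded linear operator on $X$. As $\bA$ is smooth on the open unit ball of $\R^3$, the vector field in~\eqref{equ:ODE} is bounded and Lipschitz on $\{u\in X:\norm{u}{L^\infty}\leq\rho\}$ for each $\rho<1$. Moreover, $\norm{R_\eps m_0}{L^\infty}<1$ by Lemma~\ref{lem:resolvent}. The Picard--Lindel\"of theorem therefore provides a maximal solution in the open unit ball of $X$:
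\begin{equation}\label{equ:maximal}
u_\eps\in C^1([0,T_\eps);X),
\qquad
\norm{m_\eps(t)}{L^\infty}\leq\norm{u_\eps(t)}{L^\infty}<1.
\end{equation}
In particular, \eqref{equ:ODE} and~\eqref{equ:Yosida} are identities between continuous functions on $\overline\D$.

\subsection{The $\eps$-uniform energy estimate}

The first estimate controls the weighted dissipation
\[
D_\eps(t):=\inpro{\bM(u_\eps(t))Nm_\eps(t)}{Nm_\eps(t)}\geq0.
\]

\begin{proposition}\label{prop:energy}
For $0\leq s\leq t<T_\eps$,
\begin{align}
\norm{m_\eps(t)}{H^1}^2+\eps\norm{Nm_\eps(t)}{L^2}^2&\leq\norm{m_0}{H^1}^2+C\min\{t,1\},
\label{equ:H1 bound}\\
\int_s^t\Bigl(D_\eps+\norm{\partial_tu_\eps}{L^2}^2\Bigr)\dr&\leq C(1+t-s).
\label{equ:dissipation bound}
\end{align}
\end{proposition}

\begin{proof}
Since $u_\eps=m_\eps+\eps Nm_\eps$, the left-hand side of~\eqref{equ:H1 bound} equals $y:=\inpro{u_\eps}{Nm_\eps}$. By~\eqref{equ:N} and Lemma~\ref{lem:resolvent},
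\[
y(0)=\inpro{R_\eps m_0}{R_\eps^2m_0}_{H^1}\leq\norm{m_0}{H^1}^2.
\]
The operator $NR_\eps=(I-R_\eps)/\eps$ is bounded and symmetric on $L^2$, so $y'=2\inpro{\partial_tu_\eps}{Nm_\eps}$. Also, $\norm{Km_\eps}{L^2}\leq C$ because $|m_\eps|\leq1$. Testing~\eqref{equ:ODE} with $Nm_\eps$ and using~\eqref{equ:radial} and~\eqref{equ:A bound}, we find
\[
\frac12y'+2\theta y+\alpha D_\eps
=\inpro{Km_\eps}{\bA(u_\eps)^\top Nm_\eps}
\leq CD_\eps^{1/2}
\leq\frac\alpha2D_\eps+C.
\]
Hence, $y(t)\leq y(0)+C(1-e^{-4\theta t})$, which gives~\eqref{equ:H1 bound}. Integrating the same inequality over $(s,t)$ bounds the integral of $D_\eps$. Finally, \eqref{equ:ODE} and Lemma~\ref{lem:M} give $\norm{\partial_tu_\eps}{L^2}^2\leq C(1+D_\eps)$, and~\eqref{equ:dissipation bound} follows.
\end{proof}

\subsection{Uniform separation from saturation}

The second estimate is the heart of the proof.

\begin{proposition}\label{prop:separation}
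We have $T_\eps=\infty$, and there is $c_0\in(0,1)$ such that
\begin{equation}\label{equ:approx separation}
\delta_\eps(t):=1-\norm{u_\eps(t)}{L^\infty}^2\geq c_0\min\{t,1\}
\qquad\text{for all }t\geq0\text{ and }\eps>0.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{equ:ODE} and~\eqref{equ:radial}, everywhere in $[0,T_\eps)\times\overline\D$,
\begin{equation}\label{equ:modulus}
\partial_t\bigl(1-|u_\eps|^2\bigr)=4\theta|u_\eps|^2+4q(|u_\eps|)\,u_\eps\cdot\bigl(\alpha Nm_\eps-Km_\eps\bigr).
\end{equation}
By~\eqref{equ:maximal}, the function $\delta_\eps$ is positive and locally Lipschitz on $[0,T_\eps)$. Let $t>0$ be a time at which it is differentiable, and let $x\in\overline\D$ maximise $|u_\eps(t,\cdot)|$. The function $r\mapsto1-|u_\eps(r,x)|^2-\delta_\eps(r)$ is non-negative and vanishes at $r=t$. Its derivative vanishes there too, so $\delta_\eps'(t)$ equals the right-hand side of~\eqref{equ:modulus} at $(t,x)$.

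At this point, $|m_\eps|\leq|u_\eps|$ by~\eqref{equ:maximal}, and hence $u_\eps\cdot Nm_\eps\geq0$ by~\eqref{equ:Yosida}. At the same point, $0<2q(|u_\eps|)\leq\delta_\eps$ by~\eqref{equ:q bounds}. Consequently,
\begin{equation}\label{equ:delta first}
\delta_\eps'\geq4\theta(1-\delta_\eps)-2\delta_\eps\norm{Km_\eps}{L^\infty}
\qquad\text{a.e. in }(0,T_\eps).
\end{equation}
On the other hand, $1-|u_\eps|^2\geq\delta_\eps$ throughout $\D$, so~\eqref{equ:M bounds} implies
\begin{equation}\label{equ:coercivity}
\delta_\eps\norm{Nm_\eps}{L^2}^2\leq\tfrac32D_\eps.
\end{equation}
By Young's inequality, \eqref{equ:K}, and~\eqref{equ:coercivity},
\[
2\delta_\eps\norm{Km_\eps}{L^\infty}
\leq2\theta+\frac{\delta_\eps^2}{2\theta}\norm{Km_\eps}{L^\infty}^2
\leq2\theta+C\delta_\eps D_\eps.
\]
Inserting this into~\eqref{equ:delta first}, we arrive at
\[
\delta_\eps'+a\,\delta_\eps\geq2\theta,
\qquad
a:=4\theta+CD_\eps.
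\]
Given $t<T_\eps$, let $s:=t-\min\{t,1\}$. Then $\int_s^ta\leq C$ by~\eqref{equ:dissipation bound}. Since $\delta_\eps(s)\geq0$ and $a\geq0$, integration gives
\[
\delta_\eps(t)\geq2\theta\int_s^t\exp\left(-\int_r^ta\right)\mathrm dr\geq2\theta e^{-C}\min\{t,1\}.
\]
This is~\eqref{equ:approx separation} on $[0,T_\eps)$. As $\delta_\eps$ is continuous and $\delta_\eps(0)>0$, it follows that $u_\eps$ remains in a ball of $X$ of radius less than one. The vector field is bounded on that ball. If $T_\eps$ were finite, $u_\eps(t)$ would thus converge to a point of the open unit ball as $t\uparrow T_\eps$, and the solution could be continued. Hence, $T_\eps=\infty$.
\end{proof}

\subsection{The limit $\eps\to0$}

The two propositions contain all the bounds that we need.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:energy}, the family $m_\eps$ is bounded in $H^1$ uniformly in time, and $\partial_tm_\eps=R_\eps\partial_tu_\eps$ is bounded in $L^2(0,T;L^2)$ for every $T$. Furthermore, $\norm{u_\eps-m_\eps}{L^2}=\eps\norm{Nm_\eps}{L^2}\leq C\sqrt\eps$. The theorems of Rellich and Arzel\`a--Ascoli, with a diagonal argument, give a sequence $\eps\to0$ and a map $m$ such that, for every $T>0$,
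\[
m_\eps\to m\ \text{ and }\ u_\eps\to m\quad\text{in }C([0,T];L^2),
\qquad
\partial_tu_\eps\rightharpoonup\partial_tm\quad\text{in }L^2(0,T;L^2).
\]
Lemma~\ref{lem:resolvent} shows that $m(0)=m_0$. Closed balls of $L^\infty$ and of $H^1$ are closed in $L^2$. Therefore, \eqref{equ:approx separation} gives~\eqref{equ:linear separation}, and~\eqref{equ:H1 bound} gives
\begin{equation}\label{equ:limit H1}
\norm{m(t)}{H^1}^2\leq\norm{m_0}{H^1}^2+C\min\{t,1\}
\qquad\text{for all }t\geq0.
\end{equation}

To identify the equation, let $0<\tau<T$ and $Q:=(\tau,T)\times\D$. By~\eqref{equ:coercivity}, \eqref{equ:approx separation}, and~\eqref{equ:dissipation bound}, the family $Nm_\eps$ is bounded in $L^2(Q)$. Hence, $m_\eps\rightharpoonup m$ in $L^2(\tau,T;H^2_n)$, and $H(m_\eps)\rightharpoonup H(m)$ in $L^2(Q)$. The matrices $\bA(u_\eps)$ are uniformly bounded and converge to $\bA(m)$ in measure on $Q$, so $\bA(u_\eps)^\top\varphi\to\bA(m)^\top\varphi$ in $L^2(Q)$ for every $\varphi\in L^2(Q)$. We may thus pass to the weak limit in~\eqref{equ:ODE} and obtain
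\[
\partial_tm=\bA(m)H(m)-2\theta m\qquad\text{a.e. in }Q.
\]
By~\eqref{equ:linear separation}, $G(m)$ is bounded on $Q$, so $h(m)\in L^2(Q)$. Now~\eqref{equ:weak evolution} follows from~\eqref{equ:two forms}, and~\eqref{equ:weak field} follows from Green's formula, since $m(t)\in H^2_n$ for a.e. $t$. Thus, $m$ is a global weak solution.

Properties (i) and (ii) are immediate from~\eqref{equ:linear separation}, with
\[
C_p=|\D|\,c_0^{-p},
\qquad
\rho_\tau=\bigl(1-c_0\min\{\tau,1\}\bigr)^{1/2}.
\]

For (iii), the Lions--Magenes lemma gives $m\in C([\tau,T];H^1)$ whenever $0<\tau<T$. As $t\downarrow0$, the functions $m(t)$ converge to $m_0$ in $L^2$ and are bounded in $H^1$, so they converge weakly in $H^1$. By~\eqref{equ:limit H1}, $\limsup_{t\downarrow0}\norm{m(t)}{H^1}\leq\norm{m_0}{H^1}$, and the convergence is therefore strong.

It remains to prove (iv). On $[s,t]$ with $s>0$, the values of $m$ lie in a compact subset of the open unit ball, where $v\mapsto\Phi(|v|)$ is smooth. By~\eqref{equ:energy}, \eqref{equ:chain rule}, and the symmetry of $K$, the energy is absolutely continuous on $[s,t]$, and
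\[
\frac{\mathrm d}{\mathrm dt}\mathcal E_\theta(m)
=\inpro{\alpha Nm-Km+\theta G(m)}{\partial_tm}
=-\inpro{h(m)}{\bA(m)h(m)}
=-\inpro{h(m)}{\bM(m)h(m)}.
\]
This proves~\eqref{equ:energy identity}. Finally, suppose that $|Z|>0$. On $Z$, we have $1-|m(t)|^2\leq2|m(t)-m_0|$. The quadratic part of the energy is bounded below because $|m|\leq1$. Hence, by~\eqref{equ:q bounds} and Jensen's inequality,
\[
\mathcal E_\theta(m(t))
\geq-C-\theta\int_Z\log\bigl(1-|m(t)|^2\bigr)\dx
\geq-C-\theta|Z|\log\left(\frac{2\norm{m(t)-m_0}{L^1}}{|Z|}\right).
\]
The right-hand side tends to $+\infty$ as $t\downarrow0$.
\end{proof}

We close with two complements, neither of which is used in the proof above.

\begin{remark}[Optimality of the rate]\label{rem:sharp}
Suppose that $|Z|>0$, and let $V_\eps:=\int_Z(1-|u_\eps|^2)\dx$. By~\eqref{equ:modulus}, \eqref{equ:q bounds}, \eqref{equ:M bounds}, and the Cauchy--Schwarz inequality,
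\[
V_\eps'\leq C+CV_\eps^{1/2}(1+D_\eps)^{1/2}\leq C+C(1+D_\eps)V_\eps.
\]
Gronwall's lemma and~\eqref{equ:dissipation bound} give $V_\eps(t)\leq C(V_\eps(0)+t)$ for $t\leq1$. Since $V_\eps(0)\to0$, we obtain $1-\norm{m(t)}{L^\infty}^2\leq Ct/|Z|$ for $t\leq1$. Thus, the power of $t$ in~\eqref{equ:linear separation} cannot be lowered.
\end{remark}

\begin{remark}[Dependence of $C_p$ on the data]
The statement of~\cite[Theorem~3.2]{Soe26} does not specify how $C_p$ depends on $m_0$, but its proof gives a constant independent of $m_0$. The same holds for our solution, because the entropy computation of~\cite[Proposition~3.7]{Soe26} can now be performed directly on $m$. Indeed, write $q=q(|m|)$ and
\[
E(t):=\int_\D\int_0^{|m(t,x)|}\sigma\,q(\sigma)^{-p-1}\,\mathrm d\sigma\dx.
\]
By~\eqref{equ:q bounds}, $E$ is comparable to $\int_\D\bigl((1-|m|^2)^{-p}-1\bigr)\dx$. For $t>0$, property (ii) allows us to test the equation with $q^{-p-1}m$. We have $|m|^2\geq1-3q$, and integration by parts gives $\inpro{Nm}{q^{-p}m}\geq0$ because $s\mapsto q(s)^{-p}$ is positive and increasing. Therefore, by the inequalities of Young and H\"older,
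\[
E'\leq\int_\D\Bigl[\bigl(2|Km|+6\theta\bigr)q^{-p}-2\theta q^{-p-1}\Bigr]\dx
\leq C-\theta\int_\D q^{-p-1}\dx
\leq C-cE^{1+1/p}.
\]
Here, $c,C>0$ depend on $p$ but not on $m_0$, since $|m|\leq1$ and $\Hd$ is bounded on $L^{p+1}$~\cite{CarFab01, Pra04}. For a large constant $\Lambda=\Lambda(p,c,C)$, the function $\Lambda(1+(t-\tau)^{-p})$ is a supersolution on $(\tau,\infty)$. Comparing and letting $\tau\downarrow0$ gives $E(t)\leq\Lambda(1+t^{-p})$.
\end{remark}

\appendix

\section{Elementary bounds for the coefficients}\label{sec:appendix}

The following two lemmas supply the facts about $q$ and $\bM$ used above; compare~\cite[Appendix~A]{Soe26}. No regularity at $|v|=1$ is required.

\begin{lemma}\label{lem:q}
The function $q$ is positive and decreasing on $[0,1)$, and it extends to an even analytic function on $(-1,1)$. For $0\leq s<1$,
\begin{equation}\label{equ:q bounds}
2q(s)\leq1-s^2\leq3q(s)\leq1,
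\qquad
\Phi(s)\geq-\log(1-s^2)\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The map $\mathcal L\colon\R\to(-1,1)$ is odd, analytic, and onto, with $\mathcal L'(0)=\frac13$ and $\mathcal L'(\xi)=\xi^{-2}-\sinh^{-2}\xi>0$ for $\xi\neq0$. Its inverse is thus odd and analytic, so $q$ is even, analytic, and positive, with $q(0)=\frac13$. Let $s=\mathcal L(\xi)$ with $\xi>0$. The partial fraction expansion of $\coth$ shows that
\[
q(s)=\frac{\mathcal L(\xi)}{\xi}=\sum_{k=1}^\infty\frac{2}{\xi^2+\pi^2k^2}
\]
decreases in $\xi$. Hence, $q$ is decreasing and $0<\mathcal L'(\xi)\leq\mathcal L(\xi)/\xi=q(s)\leq\frac13$. The bounds for $q$ now follow from the identity
\[
\mathcal L'(\xi)=1-\coth^2\xi+\xi^{-2}=1-s^2-2q(s).
\]
Integrating $\Phi'(s)=s/q(s)\geq2s/(1-s^2)$ gives the bound for $\Phi$.
\end{proof}

\begin{lemma}\label{lem:M}
The maps $\bM$, $\bA$, $G$, and $v\mapsto\Phi(|v|)$ are smooth on the open unit ball. For $|v|<1$ and $z\in\R^3$,
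\begin{gather}
\tfrac23\bigl(1-|v|^2\bigr)|z|^2\leq z\cdot\bM(v)z\leq|z|^2,
\label{equ:M bounds}\\
\max\bigl\{|\bA(v)z|^2,\,|\bA(v)^\top z|^2\bigr\}\leq(2+3\gamma^2)\,z\cdot\bM(v)z.
\label{equ:A bound}
\end{gather}
\end{lemma}

\begin{proof}
Write $q=q(|v|)$, so that $\bM(v)=(1-q)I+(3q-1)|v|^{-2}\,v\otimes v$. Near the origin, $q$, $(3q-1)|v|^{-2}$, and $\Phi(|v|)$ are power series in $|v|^2$ by Lemma~\ref{lem:q}. This proves smoothness. For $v\neq0$, the symmetric matrix $\bM(v)$ has the eigenvalue $2q$ on $\R v$ and the eigenvalue $1-q$ on $v^\perp$. By~\eqref{equ:q bounds},
\[
\tfrac23\bigl(1-|v|^2\bigr)\leq2q\leq\tfrac23\leq1-q\leq1.
\]
This gives~\eqref{equ:M bounds}, as well as $|\bM(v)z|^2\leq z\cdot\bM(v)z$ and $|v\times z|^2\leq\frac32\,z\cdot\bM(v)z$. These inequalities are also clear for $v=0$. Since $\bA(v)z$ and $\bA(v)^\top z$ equal $\bM(v)z\pm\gamma v\times z$, we obtain~\eqref{equ:A bound}.
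\end{proof}

\begin{thebibliography}{99}

\bibitem{Bre11}
H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{CarFab01}
G.~Carbou and P.~Fabrie, Regular solutions for Landau--Lifschitz equation in a bounded domain, \emph{Differential Integral Equations} \textbf{14} (2001), 213--229.

\bibitem{ConEsc98}
A.~Constantin and J.~Escher, Wave breaking for nonlinear nonlocal shallow water equations, \emph{Acta Math.} \textbf{181} (1998), 229--243.

\bibitem{Gar97}
D.~A.~Garanin, Fokker--Planck and Landau--Lifshitz--Bloch equations for classical ferromagnets, \emph{Phys. Rev. B} \textbf{55} (1997), 3050--3057.

\bibitem{Ham86}
R.~S.~Hamilton, Four-manifolds with positive curvature operator, \emph{J. Differential Geom.} \textbf{24} (1986), 153--179.

\bibitem{Le16}
K.~N.~Le, Weak solutions of the Landau--Lifshitz--Bloch equation, \emph{J. Differential Equations} \textbf{261} (2016), 6699--6717.

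\bibitem{MajBer02}
A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, Cambridge, 2002.

\bibitem{PenWan22}
Y.~Peng and H.~Wang, Strong solutions of the Landau--Lifshitz--Bloch equation in Besov space, arXiv:2211.03056 (2022).

\bibitem{Pra04}
D.~Praetorius, Analysis of the operator $\Delta^{-1}\operatorname{div}$ arising in magnetic models, \emph{Z. Anal. Anwendungen} \textbf{23} (2004), 589--605.

\bibitem{Soe26}
A.~L.~Soenjaya, Beyond the reduced Landau--Lifshitz--Bloch equation: Singular potential, global well-posedness, and micromagnetic limits, arXiv:2611.00365 (2026).

\bibitem{SulSulBar86}
P.-L.~Sulem, C.~Sulem, and C.~Bardos, On the continuous limit for a system of classical spins, \emph{Comm. Math. Phys.} \textbf{107} (1986), 431--454.

\bibitem{Tem77}
R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1977.

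\bibitem{Wil12}
M.~Wilkinson, Strict physicality of global weak solutions of a Navier--Stokes $Q$-tensor system with singular potential, arXiv:1211.6083 (2012).

\end{thebibliography}

\end{document}
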